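\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{definition}[lemma]{Definition}
\newenvironment{statement}[1]{\par\medskip\noindent{\bf #1.}\ \itshape}{\par\medskip}
\newenvironment{proof}{\par\noindent{\em Proof.}\ }{\hfill$\Box$\par\medskip}

\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\e{\varepsilon}
\def\Db{\overline D}
\def\dv{\mathop{\rm div}\nolimits}
\def\At{\widetilde A}

\begin{document}

\begin{center}
{\LARGE\bf The Onsager--Machlup functional for equations driven by stable
and locally stable L\'evy noises}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Let $X$ solve $dX=b(X)\,dt+dZ$ in $\R^d$, where $Z$ is a L\'evy process which
is locally stable of index $\alpha$. We compute the probability that $X$ stays
within distance $\e$ of a smooth path $\phi$, as $\e\to0$. For
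$1\le\alpha\le2$ we find an exact equivalent. For $\alpha<1$ we find the
logarithmic asymptotics, which are governed by the least number of jumps of a
saw-function confined to a ball. This identifies the Onsager--Machlup functional
for every non-degenerate symmetric $\alpha$-stable noise. Its speed is
$\e^{-1}\log(1/\e)$, $\e^{-1}$ or $\e^{\alpha-2}$ according as $\alpha<1$,
$\alpha=1$ or $\alpha>1$. Its Lagrangian is respectively a homogeneous function
of degree one, a principal eigenvalue, or a quadratic form, evaluated at
$b(\phi)-\dot\phi$. We also treat all L\'evy noises with a non-degenerate
Gaussian part, with no condition on the jumps.
\end{abstract}

\noindent{\bf Keywords:} Onsager--Machlup functional - Principal eigenvalue -
Saw-function - Small deviations - Stable process.

\smallskip
\noindent{\bf MSC 2020:} 60G51, 60G52, 60H10

\section{Introduction}

Since the work of Onsager and Machlup \cite{OM}, the possible trajectories of a
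noisy dynamical system have been compared through the probabilities of thin tubes
around them. Consider the equation
\begin{equation}\label{sde}
X_t\;=\;X_0+\int_0^t b(X_s)\,ds+Z_t
\end{equation}
and a smooth path $\phi$ starting from $X_0$. When $Z$ is a standard Brownian
motion, a classical theorem \cite{DB,FK,IW} states that
\begin{equation}\label{classical}
\lim_{\e\to0}\frac{\P[\,\sup_{t\le T}|X_t-\phi_t|\le\e\,]}
{\P[\,\sup_{t\le T}|Z_t|\le\e\,]}
=\exp\Big(-\frac12\int_0^T\big(|b(\phi_t)-\dot\phi_t|^2+\dv b(\phi_t)\big)dt\Big).
\end{equation}
The integral is the Onsager--Machlup functional. Its minimizers are the most
probable paths of the system.

The same question for a noise with jumps has received much attention in stochastic
dynamics, see Section 2.3 of \cite{DGHH}. Chao and Duan \cite{CD} treated
jump-diffusions under an integrability condition on the small jumps. Huang, Zhou
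and Duan \cite{HZD} studied jump-diffusions with finite activity, and gave a
discrete time functional for infinite activity. These works keep a Brownian
component, which allows a change of drift by Girsanov's formula. Without it the
laws of $(Z_t)$ and $(Z_t+tv)$ are mutually singular for $v\ne0$
\cite[Section 33]{Sato}, and less is known. The centered small ball probabilities
of stable processes go back to Taylor \cite{Ta} and Mogul'skii \cite{Mo}.
Shmileva \cite{Sh} studied shifted balls for real symmetric stable processes with
$\alpha>1$, and tubes for a Poisson noise appear in \cite{BRT}. Aurzada and
Dereich \cite{AD} estimated the logarithmic small ball probability of a general
real L\'evy process up to constants, and the order $\e^{-1}\log(1/\e)$ occurs in
their examples with a drift. Simon \cite{Si} proved that certain tubes have
positive probability in any dimension, even in $p$-variation norm. To our
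knowledge the functional replacing the one in (\ref{classical}) was not known for
any $\alpha$-stable noise with $\alpha<2$, even on the line.

In this paper we determine it for all non-degenerate symmetric stable noises, in
every dimension and for tubes built on any norm. The answer changes its nature at
$\alpha=1$. It follows from a theorem on locally stable noises which requires no
symmetry. For $\alpha\ge1$ this theorem gives an exact equivalent of the tube
probability, and shows that the term $\frac12\dv b$ in (\ref{classical}) does not
depend on the noise.

Our substitute for Girsanov's formula comes from \cite{Si}. There a drift is
cancelled by many small jumps chosen in the support of the L\'evy measure, so that
the path looks like a {\em saw-function}. For $\alpha<1$ we show that this device
is optimal. Every tooth of the saw costs a factor $\e^{1-\alpha}$, and the
Lagrangian is proportional to the least number of teeth per unit time. For
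$\alpha\ge1$, the conclusion of \cite{Si} is that any drift can be cancelled. This
makes the killed semigroup irreducible whatever the spectral measure and the
drift, and so provides a ground state. We then follow this ground state along the
path. The reduction to a singularly perturbed Dirichlet problem is due to Fujita
and Kotani \cite{FK} for diffusions, and our argument is a variant of the
adiabatic theorem \cite{Ka}. The operators are not self-adjoint, but they are
symmetric for the bilinear form $\int f(y)g(-y)\,dy$, and this is what produces
the divergence term.

Section 2 contains the hypotheses, the Theorem and its two corollaries. Section 3
gathers deterministic lemmas on saw-functions and on slowly varying evolution
equations. The Theorem is proved in Section 4 and the corollaries in Section 5.

\section{Notations and results}

\subsection{L\'evy noises and tubes}

We fix an arbitrary norm $|\cdot|$ on $\R^d$, with open unit ball $D$, and write
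$x\cdot y$ for the usual scalar product. Let $Z$ be a L\'evy process with
generator $L$, L\'evy measure $\nu$ and exponent $\Psi$, so that
$\E[e^{i\xi\cdot Z_t}]=e^{-t\Psi(\xi)}$. We say that $Z$ is {\em locally stable
of index} $\alpha\in[0,2]$ in the following cases.

\begin{itemize}
\item {\em Case $0\le\alpha<1$.} The process $Z$ is the sum of its jumps. The
measure $\nu$ is carried by a closed set $\Gamma$, stable under multiplication by
non-negative reals, whose convex hull is $\R^d$. For every open set $O$ which
meets $\Gamma$ and lies at positive distance from $0$,
$$\lim_{\e\to0}\frac{\log\nu(\e O)}{\log(1/\e)}\;=\;\alpha.$$

\item {\em Case $1\le\alpha\le2$.} One has $\Psi(\xi)=\Psi_0(\xi)+o(|\xi|^\alpha)$
as $|\xi|\to\infty$, where $\Psi_0$ is the exponent of a strictly $\alpha$-stable
process $Z^0$ with ${\rm Re}\,\Psi_0(\xi)>0$ for $\xi\neq0$. For $\alpha=2$ this
means that $Z^0$ is a Brownian motion with invertible covariance.
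\end{itemize}

Every symmetric stable process which does not live in a hyperplane is locally
stable, however singular its spectral measure. We call these processes
non-degenerate. Other examples are the driftless variance gamma process
($\alpha=0$), the normal inverse Gaussian process ($\alpha=1$), and every L\'evy
process with a non-degenerate Gaussian part ($\alpha=2$).

Throughout, $b:\R^d\to\R^d$ is $C^1$ with a bounded derivative, $\phi$ is a $C^2$
path on $[0,T]$, and $X$ is the solution of (\ref{sde}) with $X_0=\phi_0$. We set
$$v_t=b(\phi_t)-\dot\phi_t,\qquad
p_\e(\phi)=\P\Big[\sup_{t\le T}|X_t-\phi_t|\le\e\Big],\qquad
p^0_\e=\P\Big[\sup_{t\le T}|Z_t|\le\e\Big].$$

\subsection{The probability of a thin tube}

For $\alpha<1$ we need the following extension of the saw-functions of \cite{Si}.

\begin{definition}
A {\em saw-function} with slope $v$ and $k$ jumps on $[0,S]$ is a path
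$$y(s)\;=\;y(0)+sv+\sum_{i=1}^k z_i{\bf 1}_{\{s_i\le s\}},\qquad
0<s_1<\dots<s_k\le S,\quad z_i\in\Gamma\setminus\{0\}.$$
We denote by $n(S,v)$ the least number of jumps of such a path with values in
$\Db$, and we set $N(v)=\lim_{S\to\infty}n(S,v)/S$.
\end{definition}

By Lemma \ref{N} below, $N$ is well defined, continuous and positively
homogeneous of degree one.

For $\alpha\ge1$, let $\lambda_\e(v)$ be the principal Dirichlet eigenvalue of
$-(L+v\cdot\nabla)$ in $\e D$. This is the eigenvalue with smallest real part,
eigenfunctions being taken in $H^{\alpha/2}(\R^d)$ and vanishing outside the
domain. Let $\mu(w)$ and $\psi_w$ be the principal eigenvalue and the positive
eigenfunction of $-(L^0+w\cdot\nabla)$ in $D$, where $L^0$ is the generator of
$Z^0$. We normalize by $\int\psi_w(y)\psi_w(-y)\,dy=1$ and take the version for
which
\begin{equation}\label{version}
\psi_w(x)=e^{\mu(w)s}\,
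\E\big[\psi_w(x+Z^0_s+sw);\ x+Z^0_u+uw\in\Db\ \ \forall u\le s\big]
\end{equation}
for all $x\in D$ and $s>0$. The proof will show that these objects exist and that
$\psi_w(0)>0$. It will also show that $\lambda_\e(v)$ is real and smooth in $v$,
for $v$ in a bounded set and $\e$ small.

\begin{statement}{Theorem}
Let $Z$ be locally stable of index $\alpha$.

\smallskip\noindent
{\rm (a)} If $0\le\alpha<1$, then
$$\lim_{\e\to0}\frac{\e}{\log(1/\e)}\log p_\e(\phi)\;=\;-(1-\alpha)\int_0^TN(v_t)\,dt.$$

\noindent
{\rm (b)} If $1\le\alpha\le2$, then as $\e\to0$
$$p_\e(\phi)\;\sim\;K\,
\exp\Big(-\int_0^T\Big(\lambda_\e(v_t)+\frac12\dv b(\phi_t)\Big)dt\Big),$$
where $K=\psi_{v_0}(0)\int_D\psi_{v_T}$ if $\alpha=1$, and
$K=\psi_0(0)\int_D\psi_0$ if $\alpha>1$.
\end{statement}

\noindent{\bf Examples.} (a) If $\Gamma=\R^d$, as for a rotation invariant stable
noise, then $N(v)=|v|/2$ by Lemma \ref{N}. The limit in (a) then depends on the
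noise only through $\alpha$.

(b) Suppose that $Z$ has independent symmetric $\alpha$-stable coordinates with
$\alpha<1$, and that $|\cdot|$ is the maximum norm. Each jump moves one coordinate
only. Applying the previous example to each coordinate gives
$N(v)=\frac12\sum_i|v^i|$.

\subsection{Onsager--Machlup functionals}

Let $Z$ be symmetric and $\alpha$-stable with $\alpha>1$. Denote by
$\mu_0<\mu_1\le\dots$ the Dirichlet eigenvalues of $-L$ in $D$, and by
$e_0=\psi_0,e_1,\dots$ an orthonormal basis of eigenfunctions. With
$\langle\cdot,\cdot\rangle$ the duality extending the product of $L^2(D)$, set
$$Q(v)\;=\;\sum_{k\ge1}\frac{\langle v\cdot\nabla e_0,e_k\rangle^2}{\mu_k-\mu_0}\cdot$$

\begin{statement}{Corollary A}
Let $Z$ be a non-degenerate symmetric $\alpha$-stable process, $0<\alpha<2$. Then
$$\lim_{\e\to0}\frac1{\sigma(\e)}\log\frac{p_\e(\phi)}{p^0_\e}
\;=\;-\int_0^T{\cal L}\big(b(\phi_t)-\dot\phi_t\big)\,dt,$$
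where the speed $\sigma$ and the Lagrangian ${\cal L}$ are given by
$$\begin{array}{lll}
\sigma(\e)=\e^{-1}\log(1/\e),\quad&{\cal L}(v)=(1-\alpha)N(v)&
\quad\mbox{if }\alpha<1,\\[1mm]
\sigma(\e)=\e^{-1},&{\cal L}(v)=\mu(v)-\mu(0)&\quad\mbox{if }\alpha=1,\\[1mm]
\sigma(\e)=\e^{\alpha-2},&{\cal L}(v)=Q(v)&\quad\mbox{if }\alpha>1.
\end{array}$$
In each case ${\cal L}$ is finite, continuous, and positive away from $0$. If
$\alpha>4/3$, then moreover
$$\frac{p_\e(\phi)}{p^0_\e}\;\sim\;
\exp\Big(-\e^{\alpha-2}\int_0^TQ(v_t)\,dt-\frac12\int_0^T\dv b(\phi_t)\,dt\Big).$$
\end{statement}

\begin{statement}{Corollary B}
Let $Z$ be any L\'evy process whose Gaussian part has an invertible covariance
$\Sigma$. Set $a_\e=\nabla\lambda_\e(0)$, a vector which depends neither on $b$
nor on $\phi$. Then
$$\frac{p_\e(\phi)}{p^0_\e}\;\sim\;
\exp\Big(-\int_0^T\Big(a_\e\cdot v_t+\frac12\,v_t\cdot\Sigma^{-1}v_t
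+\frac12\dv b(\phi_t)\Big)dt\Big).$$
If $Z$ is symmetric then $a_\e=0$, so that the jumps have no effect on the
functional.
\end{statement}

\noindent{\bf Remarks.} (a) In Corollary A the speed tends to infinity. Two paths
with different actions thus have tube probabilities whose ratio tends to $0$ or
$\infty$. A finite positive limit as in (\ref{classical}) cannot hold for all
paths when $\alpha<2$.

(b) For a rotation invariant noise with $\alpha>1$ and Euclidean tubes, $Q(v)$ is
a multiple of $|v|^2$. Paths are then ranked by the Freidlin--Wentzell action,
and the divergence term is of lower order. For $1<\alpha\le4/3$, an exact
equivalent is obtained by keeping finitely many more Taylor terms of $\mu$ in
Section 5.1.

(c) For $\alpha<1$ we obtain only the logarithmic asymptotics, which is the order
at which the path first appears. We do not treat multiplicative noises.

\section{Some deterministic lemmas}

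\subsection{Saw-functions}

Here $\Gamma$ is as in the case $\alpha<1$. We often use the following scaling. If
$y$ is a saw-function on $[0,S]$ with values in $\Db$, then $cy(\cdot/c)$ is a
saw-function on $[0,cS]$ with values in $c\Db$. It has the same slope and the same
number of jumps.

\begin{lemma}\label{steer}
For every $\eta\in(0,1]$ there is an integer $m_\eta$ with the following property.
If $x,x'\in\Db$, $\tau>0$ and $\tau|v|\le\eta/3$, then some saw-function with
slope $v$ on $[0,\tau]$ goes from $x$ to $x'$ inside $(1+\eta)\Db$, with at most
$m_\eta$ jumps, all at times in $(0,\tau)$.
\end{lemma}

\begin{proof}
The vectors of the canonical basis and their opposites are finite sums of elements
of $\Gamma$. Hence there are $q$ and $C$ such that every $z\in\R^d$ is a sum of at
most $q$ elements of $\Gamma$ whose norms add up to at most $C|z|$. The segment
from $x$ to $x'-\tau v$ lies in $(1+\eta/3)\Db$ and has length at most $3$. Cut it
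into $\lceil9C/\eta\rceil$ equal pieces, decompose each piece as above, and make
the resulting jumps in order, at distinct times. The path stays within
$\eta/3+\tau|v|$ of the segment.
\end{proof}

\begin{lemma}\label{N}
The limit $N(v)$ exists and is finite. For all $S>0$ and $\eta\in(0,1]$,
\begin{equation}\label{nN}
\frac{SN(v)}{1+\eta}-m_\eta\;\le\;n(S,v)\;\le\;SN(v).
\end{equation}
The function $N$ is continuous and positively homogeneous of degree one. Moreover
$N(v)\ge|v|/2$, with equality if $-v\in\Gamma$.
\end{lemma}

\begin{proof}
Take a saw-function in $\Db$ on $[0,S]$ with $k$ jumps. Bring it back to its
starting point by Lemma \ref{steer}, and repeat periodically. The path obtained
stays in $(1+\eta)\Db$, so that by scaling
$$n(u,v)\;\le\;(k+m_\eta)\big(1+(1+\eta)u/S\big),\qquad u>0.$$
For small $S$ we may take $k=0$, and hence $n(u,v)$ is finite and $O(u)$. By
restriction, $n(\cdot,v)$ is superadditive. So $n(u,v)/u$ converges to its
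supremum, which gives the second inequality in (\ref{nN}). The choice $k=n(S,v)$
gives the first. Homogeneity follows from $n(S,cv)=n(cS,v)$.

Suppose $|v-v'|\le\eta/S$. Changing the slope from $v$ to $v'$ moves a
saw-function by at most $\eta$, whence $n(S/(1+\eta),v')\le n(S,v)$. By
(\ref{nN}),
$$N(v')\;\le\;(1+\eta)^2\big(N(v)+m_\eta/S\big),$$
and the same holds with $v$ and $v'$ exchanged. Taking $\eta$ small and then $S$
large proves continuity.

Finally, a jump inside $\Db$ has norm at most $2$, so that $S|v|\le2+2n(S,v)$. If
$0\neq-v\in\Gamma$, the path which runs from $-v/|v|$ to $v/|v|$, jumps back and
starts again has $|v|/2$ jumps per unit time.
\end{proof}

\subsection{Slowly varying evolution equations}

Let $1\le\alpha\le2$ and $H=L^2(D)$. Let $V$ be the space of functions of
$H^{\alpha/2}(\R^d)$ vanishing outside $D$, all spaces being real. Then
$V\subset H\subset V'$ with compact embeddings. Since $D$ is convex, dilation and
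mollification show that $C_c^\infty(D)$ is dense in $V$. An operator $A:V\to V'$
is {\em coercive} with constant $M$ if
$$\|A\|\le M\qquad\mbox{and}\qquad
\langle Au,u\rangle\ge M^{-1}\|u\|_V^2-M\|u\|_H^2\quad(u\in V).$$
We use Lions' theorem \cite[Chapter 3]{LM}. If $s\mapsto A_s$ is continuous and
the $A_s$ are coercive with constant $M$, then $u'+A_su=F$ has, for every
$u_0\in H$ and $F\in L^2(0,S;V')$, a unique solution in
$L^2(0,S;V)\cap H^1(0,S;V')$. It is continuous in $H$, and
\begin{equation}\label{energy}
\sup_{s\le S}\|u_s\|_H+\|u\|_{L^2(0,S;V)}\;\le\;
C_{M,S}\big(\|u_0\|_H+\|F\|_{L^2(0,S;V')}\big).
\end{equation}
Applying this to a difference of two solutions, we see that $e^{-sA}$, as an
operator on $H$, depends continuously in norm on the coercive operator $A$.

Set $Rg(y)=g(-y)$ and $[u,g]=\langle u,Rg\rangle$. Let ${\cal E}$ be the Banach
space of bounded operators $A:V\to V'$ such that $[Au,g]=[Ag,u]$ for all
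$u,g\in V$. We call $A\in{\cal E}$ {\em primitive} if it is coercive and if there
are $\mu\in\R$ and $f\in V$ with
\begin{equation}\label{eigen}
Af=\mu f,\qquad[f,f]=1,\qquad\int_Df>0,
\end{equation}
such that $e^{\mu s}e^{-sA}$ converges in operator norm to $\Pi=[\,\cdot\,,f]f$ as
$s\to\infty$. Then $\mu=\mu(A)$ and $f=f(A)$ are unique, and $\mu$ is the
eigenvalue of $A$ with smallest real part.

Under (\ref{eigen}) the projection $\Pi$ commutes with $A$. Setting
$\At=A-\mu+\Pi$, we have $e^{-s\At}=e^{-s}\Pi+e^{\mu s}e^{-sA}(1-\Pi)$. Hence a
coercive $A\in{\cal E}$ satisfying (\ref{eigen}) is primitive if and only if
$\|e^{-s\At}\|<1$ for some $s>0$.

\begin{lemma}\label{open}
The primitive operators form an open subset of ${\cal E}$, on which $\mu$ and $f$
are smooth. Every compact set of primitive operators has a neighbourhood
${\cal U}$ on which the following hold uniformly. The operators are primitive and
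coercive, $\mu$ and $f$ are bounded together with their derivatives of order at
most four, and $\|e^{-s\At}\|\le1/4$ for all $s\ge S$, with a fixed $S$.
\end{lemma}

\begin{proof}
Let $A$ be primitive. The differential of $(f,\mu)\mapsto(Af-\mu f,[f,f]-1)$ is
$$(g,m)\;\longmapsto\;\big((A-\mu)g-mf,\;2[g,f]\big),\qquad V\times\R\to V'\times\R.$$
By the Lax--Milgram lemma and the compactness of $V\subset V'$, it is Fredholm of
index $0$. If $(g,m)$ is in its kernel, applying $[\,\cdot\,,f]$ gives $m=0$. Then
$g=e^{\mu s}e^{-sA}g\to\Pi g=0$. So the differential is invertible, and the
implicit function theorem gives a smooth solution of (\ref{eigen}) near $A$.
Choose $s$ with $\|e^{-s\At}\|<1/2$. By continuity this inequality persists near
$A$. Nearby operators are therefore primitive, and their semigroups $e^{-u\At}$
decay exponentially with uniform constants. A finite covering finishes the proof.
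\end{proof}

\begin{lemma}\label{adia}
Fix such a neighbourhood ${\cal U}$ and $M\ge1$. Let $h>0$ and let $J=[s_0,s_1]$
have length between $1/(Mh)$ and $M/h$. Let $s\mapsto A_s\in{\cal U}$ be $C^1$
with $\|A_s'\|\le Mh$, and let $s\mapsto B_s$ be a continuous family of operators
$V\to V'$ with $\|B_s\|\le M$. Write $\mu_s=\mu(A_s)$ and $f_s=f(A_s)$. If $h$ is
small and $u'+(A_s+hB_s)u=0$ on $J$, then in $H$
$$e^{\int_J\mu_s\,ds}\,u_{s_1}\;=\;[u_{s_0},f_{s_0}]\;
e^{-h\int_J[B_sf_s,f_s]\,ds}\,f_{s_1}\;+\;O\big(h\|u_{s_0}\|_H\big),$$
with a constant depending only on ${\cal U}$ and $M$.
\end{lemma}

\begin{proof}
Multiply $u_s$ by $\exp\int_{s_0}^s\mu$, so that now $u'+(A_s-\mu_s+hB_s)u=0$.
Write $u=cf+z$ with $c=[u,f]$, so that $[z,f]=0$, and set $q=[Bf,f]$. We have
$|\mu'|+\|f'\|_V\le Ch$. Differentiating $[f,f]=1$ gives $[f,f']=0$, and
$[(A-\mu)u,f]=0$ because $A\in{\cal E}$. Therefore
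\begin{equation}\label{cz}
c'=-hqc-h[Bz,f]+[z,f'],\qquad z'+\At_sz=-hBu-c'f-cf'.
\end{equation}
Cut $J$ into intervals $I_0,I_1,\dots$ with lengths in $[S,2S]$. Let $c_k$, $z_k$
and $\At_k$ be the values at the left end of $I_k$, with the obvious meaning at
$s_1$. By (\ref{energy}), the norm of $u$ in $L^2(I_k;V)$ is at most
$C(|c_k|+\|z_k\|_H)$. On $I_k$ we have $\|\At_s-\At_k\|\le Ch$, so (\ref{cz})
gives
$$z'+\At_kz=F,\qquad\|F\|_{L^2(I_k;V')}\le Ch\big(|c_k|+\|z_k\|_H\big).$$
Apply (\ref{energy}) to $z$ and to its difference with the solution of the
homogeneous equation. For $h$ small we get
$$\|z\|_{L^2(I_k;V)}\le C\big(\|z_k\|_H+h|c_k|\big),\qquad
\|z_{k+1}\|_H\le\tfrac12\|z_k\|_H+Ch|c_k|.$$
With $\kappa=\max_k|c_k|$, it follows that
$\|z_k\|_H\le2^{-k}\|z_0\|_H+Ch\kappa$.

Set $\tilde c_s=c_s\exp(h\int_{s_0}^sq)$. The exponential is bounded above and
below on $J$, and the first equation in (\ref{cz}) yields
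$$|\tilde c_{k+1}-\tilde c_k|\;\le\;Ch\big(\|z_k\|_H+h|c_k|\big)
\;\le\;Ch\big(2^{-k}\|z_0\|_H+h\kappa\big).$$
The number of intervals is of order $1/h$. Summing gives
$|\tilde c_k-c_0|\le Ch(\|z_0\|_H+\kappa)$ for all $k$. Hence
$\kappa\le C\|u_{s_0}\|_H$ for $h$ small. At time $s_1$, both $\tilde c-c_0$ and
$z$ are then $O(h\|u_{s_0}\|_H)$.
\end{proof}

\section{Proof of the Theorem}

Set $h=\e^{\max(\alpha,1)}$ and $Z^\e_s=Z_{hs}/\e$. Fix $\chi\in C_c^\infty(\R^d)$
equal to $1$ near $\Db$, and define
$$\beta_s(y)=\frac h\e\,v_{hs}+h\,r_s(y),\qquad
r_s(y)=\chi(y)\,\frac{b(\phi_{hs}+\e y)-b(\phi_{hs})}\e\cdot$$
Let $Y$ solve $Y_s=\int_0^s\beta_u(Y_u)\,du+Z^\e_s$. The process
$(X_{hs}-\phi_{hs})/\e$ solves the same equation as long as it stays in $\Db$, so
that
$$p_\e(\phi)\;=\;\P\big[\,Y_s\in\Db\ \ \forall s\le T/h\,\big].$$
The fields $r_s$ are bounded in $C_b^1$. Moreover, uniformly in $s$,
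\begin{equation}\label{linear}
r_s(y)-\chi(y)\,b'(\phi_{hs})y\;\longrightarrow\;0\qquad\mbox{in }C^1_b
\mbox{ as }\e\to0.
\end{equation}

\subsection{The case $\alpha<1$}

Here $h=\e$. Set $\delta=\e^{1-\alpha}$, and let $\nu_\e=\e\,\nu(\e\,\cdot)$ be
the L\'evy measure of $Z^\e$. For $O$ as in the hypothesis and fixed $r>0$,
\begin{equation}\label{rates}
\nu_\e(O)=\delta^{1+o(1)},\qquad
\int_{|z|\le r}|z|\,\nu_\e(dz)\le\int_0^{r\e}\nu(|z|>u)\,du\le\delta^{1+o(1)}.
\end{equation}
Extend $\phi$ to a $C^2$ path on $[0,T+1]$ and let $M$ bound $|v_t|$. Fix
$\eta\in(0,1/2)$ and $S\ge1$. As in \cite{Mo}, we cut time into blocks
$[jS,(j+1)S]$. On the $j$-th block, with $v=v_{\e jS}$,
\begin{equation}\label{block}
Y_{jS+s}\;=\;Y_{jS}+sv+(Z^\e_{jS+s}-Z^\e_{jS})+O(\e),
\end{equation}
where the error has a deterministic bound, uniform in $j$ and $s\le S$. Given
$r>0$, we call a jump of $Z^\e$ large if its norm exceeds $r$. We write $\Theta$
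for the sum of the norms of the other jumps in the block.

\subsubsection{Upper bound}

Suppose that $Y$ stays in $\Db$ during the block and that $\Theta\le\eta/2$. Keep
only the large jumps in (\ref{block}) and drop the error. For $\e$ small, this
gives a saw-function with slope $v$ in $(1+\eta)\Db$. By scaling, the number of
large jumps is at least $n=n(S/(1+\eta),v)$. By (\ref{nN}), $n$ is bounded by some
$n^*\ge1$ independent of $|v|\le M$.

We choose $r=\eta/(4n^*)$. The number of large jumps is a Poisson variable, so it
is at least $n$ with probability at most
$(S\nu_\e(|z|>r))^n=\delta^{n+o(1)}$. With $\theta=\log(1/\delta)/(2r)$, we have
$e^{\theta r}=\delta^{-1/2}$, and the exponential Markov inequality and
(\ref{rates}) give
$$\P[\Theta>\eta/2]\;\le\;
\exp\Big(-\frac{\theta\eta}2+S\theta e^{\theta r}\!\int_{|z|\le r}|z|\,\nu_\e(dz)\Big)
\;\le\;2\delta^{n^*}$$
for $\e$ small. So staying in $\Db$ during the block forces an event of
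probability at most $\delta^{n+o(1)}$, which depends only on the noise in that
block. By (\ref{nN}), $n\ge SN(v)/(1+\eta)^2-m_\eta$. Multiplying over the
$\lfloor T/(\e S)\rfloor$ first blocks and using the continuity of $N$,
$$\limsup_{\e\to0}\frac{\e\log p_\e(\phi)}{\log(1/\delta)}\;\le\;
-\frac1{(1+\eta)^2}\int_0^TN(v_t)\,dt+\frac{m_\eta T}S\cdot$$
We let $S\to\infty$ and then $\eta\to0$.

\subsubsection{Lower bound}

Set $c=(1-\eta)/(1+\eta)$ and $\rho=\eta/2<c$. Let $|x|\le\rho$ and $|v'|\le M$.
We claim that some saw-function $y$ with slope $v'$ on $[0,S]$ goes from $x$ to
$0$ inside $(1-\eta)\Db$, with
$$k\;\le\;SN(v')/c+2m_\eta$$
jumps, all at times in $(0,S)$. Indeed, take an optimal saw-function in $\Db$ of
duration slightly less than $S/c$. By Lemma \ref{steer}, join $x/c$ to its
starting point and its end point to $0$, for a total duration $S/c$. Then scale by
$c$ and use (\ref{nN}).

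Choose a finite family of such pairs $(x,v')$ with the following property. For all
$|y_0|\le\rho$ and $|v|\le M$, one of them satisfies $|y_0-x|+S|v-v'|\le\rho/4$
and $N(v')\le N(v)+\eta$. For a pair in the family, let $(s_i,z_i)_{i\le k}$ be
the jumps of its saw-function. Fix $\tau,r>0$ so small that, for all pairs,
$k\tau\le\rho/4$ and $M\tau\le\rho$, the intervals $(s_i-\tau,s_i+\tau)$ are
disjoint and contained in $(0,S)$, and the balls $z_i+\tau D$ lie in $\{|z|>r\}$.

Let $\Omega$ be the event that $\Theta\le\rho/4$ and that the block contains
exactly $k$ large jumps, the $i$-th one lying in $z_i+\tau D$ and occurring within
$\tau$ of the time $s_i$ of the block. By (\ref{rates}) and the independence of
large and small jumps,
$$\P[\Omega]\;=\;\P[\Theta\le\rho/4]\;e^{-S\nu_\e(|z|>r)}
\prod_{i=1}^k2\tau\,\nu_\e(z_i+\tau D)\;=\;\delta^{k+o(1)}.$$

Suppose that $|Y_{jS}|\le\rho$, and select the pair corresponding to
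$y_0=Y_{jS}$ and $v=v_{\e jS}$. On $\Omega$, let $\tilde y$ be the saw-function
$y$ with its jumps moved to the actual times of the large jumps. Their order is
unchanged, so $\tilde y$ stays in $(1-\eta+M\tau)\Db\subset(1-\rho)\Db$, and
$\tilde y(S)=0$. By (\ref{block}),
$|Y_{jS+s}-\tilde y(s)|\le3\rho/4+O(\e)\le\rho$. Thus $Y$ stays in $\Db$ during
the block and ends in $\rho\Db$.

Applying the Markov property on $\lceil T/(\e S)\rceil$ consecutive blocks,
$$\liminf_{\e\to0}\frac{\e\log p_\e(\phi)}{\log(1/\delta)}\;\ge\;
-\frac1c\int_0^T\big(N(v_t)+\eta\big)dt-\frac{2m_\eta T}S\cdot$$
We let $S\to\infty$ and then $\eta\to0$. Since
$\log(1/\delta)=(1-\alpha)\log(1/\e)$, this proves (a).

\subsection{The case $1\le\alpha\le2$}

Now $h=\e^\alpha$, and $Z^\e$ has exponent $\Psi_\e(\xi)=\e^\alpha\Psi(\xi/\e)$.
By hypothesis,
\begin{equation}\label{symbols}
\sup_\xi\frac{|\Psi_\e(\xi)-\Psi_0(\xi)|}{1+|\xi|^\alpha}\;\longrightarrow\;0
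\qquad\mbox{as }\e\to0.
\end{equation}
For $\e\ge0$ and a vector field $\beta\in C_b^1$, define
$$\langle A^\e(\beta)u,g\rangle\;=\;
(2\pi)^{-d}\int\Psi_\e(\xi)\,\hat g(\xi)\,\hat u(-\xi)\,d\xi
\;+\;\langle\dv(\beta u),g\rangle.$$
So $-A^\e(\beta)$ is the adjoint of the generator of $Z^\e$ with the added drift
$\beta$. Multiplication by $\beta$ is bounded on $H^{1/2}$, which gives
\begin{equation}\label{driftform}
|\langle\dv(\beta u),g\rangle|\le C\|\beta\|_{C_b^1}\|u\|_{H^{1/2}}\|g\|_{H^{1/2}},
\qquad\langle\dv(\beta u),u\rangle=\frac12\int u^2\dv\beta.
\end{equation}
Since $\alpha\ge1$, the form is bounded on $H^{\alpha/2}(\R^d)$. By
(\ref{symbols}) it is coercive on that space, uniformly for small $\e\ge0$ and
$\beta$ bounded in $C_b^1$. We keep the notation $A^\e(\beta)$ for its restriction
to $V$. For a constant field $w$,
$$[A^\e(w)u,g]=(2\pi)^{-d}\int\big(\Psi_\e(\xi)-iw\cdot\xi\big)\,
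\hat g(-\xi)\,\hat u(-\xi)\,d\xi$$
is symmetric in $u$ and $g$, so that $A^\e(w)\in{\cal E}$.

\subsubsection{The killed process}

\begin{lemma}\label{killed}
Let $\e\ge0$ be small and let $s\mapsto\beta_s$ be continuous in $C_b^1$, with
norm at most $M$. Let $Y_s=Y_0+\int_0^s\beta_u(Y_u)\,du+Z^\e_s$, with $Y_0$
independent of $Z^\e$.

{\rm (i)} For $s>0$, $Y_s$ has a density in $L^2(\R^d)$, whose norm is bounded
independently of $\e$ and of the law of $Y_0$.

{\rm (ii)} If $Y_0$ has a density $u_0\in H$, then
$\P[Y_s\in dy;\ Y_u\in\Db\ \forall u\le s]=u_s(y)\,dy$, where $u$ is the solution
of $u'+A^\e(\beta_s)u=0$ given by Lions' theorem.
\end{lemma}

\begin{proof}
Assume first that $Y_0$ has a density $u_0\in L^2(\R^d)$. Set
$q(y)=\min({\rm dist}(y,D),1)$ and, for $j\ge0$,
$$u^j_s(dy)\;=\;\E\Big[\exp\Big(-j\int_0^sq(Y_u)\,du\Big);\ Y_s\in dy\Big].$$
For each path of the noise, $Y_0\mapsto Y_s$ is a diffeomorphism with Jacobian at
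least $e^{-Cs}$. So $u_s^j$ has a density, with $L^2$ norm at most
$e^{Cs}\|u_0\|_2$. By It\^o's formula, in the sense of distributions on $\R^d$,
\begin{equation}\label{soft}
\partial_su^j+A^\e(\beta_s)u^j+jq\,u^j\;=\;0.
\end{equation}
Convolve (\ref{soft}) with a mollifier and take the product with the mollified
$u^j$. The Fourier multiplier commutes with the convolution. The commutator with
$\dv(\beta\,\cdot)$ tends to $0$ in $L^2$ by Friedrichs' lemma
\cite[Lemma II.1]{DL}. The last term contributes in the limit
$j\int q\,(u^j)^2\ge0$. Coercivity and Fatou's lemma then show that $u^j$ is
bounded in $L^2(0,S;H^{\alpha/2}(\R^d))$, uniformly in $j$, for each $S$.

(i) Take $j=0$ and call $m_s$ the density of $Y_s$. By (\ref{soft}),
$\partial_sm\in L^2(0,S;H^{-\alpha/2})$, whence
$$\frac d{ds}\|m_s\|_2^2\;\le\;-c\|m_s\|^2_{H^{\alpha/2}}+C\|m_s\|_2^2.$$
Since $\|m_s\|_1=1$, Nash's inequality reads
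$\|m_s\|_2^{2+2\alpha/d}\le C\|m_s\|^2_{H^{\alpha/2}}$. Integrating gives
$\|m_s\|_2^2\le Cs^{-d/\alpha}e^{Cs}$, with $C$ independent of $u_0$ and $\e$. For
a general $Y_0$, add to it a small independent Gaussian vector. The law of $Y_s$
converges weakly when this vector tends to $0$, and the bound is preserved.

(ii) As $j\uparrow\infty$, $u^j_s$ decreases to the killed law $u_s$, because $Y$
is right-continuous and a.s.\ does not jump at time $s$. The limit vanishes
outside $\Db$ and lies in $L^2(0,S;H^{\alpha/2})$, hence in $L^2(0,S;V)$. If
$g\in C_c^\infty(D)$ then $qg=0$, and (\ref{soft}) gives in the limit
$$\langle u_s,g\rangle=\langle u_0,g\rangle
-\int_0^s\langle A^\e(\beta_t)u_t,g\rangle\,dt$$
for every $s$. This extends to $g\in V$ by density, and uniqueness concludes.
\end{proof}

\subsubsection{The ground state}

We need the following fact:
\begin{equation}\label{support}
\P\Big[\sup_{s\le1}|Z^0_s+sa|<r\Big]\;>\;0\qquad\mbox{for all }a\in\R^d,\ r>0.
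\end{equation}
It is classical for $\alpha=2$. For $\alpha<2$ we use Corollary A (b) of
\cite{Si}, which is proved with saw-functions. It states that a L\'evy process of
finite $p$-variation for some $p\in(1,2)$, whose L\'evy measure satisfies
$\int_{|z|\le1}|x\cdot z|\,\nu(dz)=\infty$ for all $x\ne0$, has an arbitrarily
small $p$-variation on $[0,1]$ with positive probability, whatever its drift. The
process $Z^0_s+sa$ meets these conditions for $\alpha<p<2$, since $\alpha\ge1$ and
$Z^0$ is non-degenerate.

\begin{lemma}\label{prim}
For every $w\in\R^d$ the operator $A^0(w)$ is primitive. Its eigenvalue is
$\mu(w)$, one has $Rf(A^0(w))=\psi_w$, and $\psi_w(0)>0$.
\end{lemma}

\begin{proof}
Set $A=A^0(w)$ and $Y_s=x+Z^0_s+sw$. By Lemma \ref{killed} (ii), $e^{-A}$ is an
integral operator whose kernel is the density at time $1$ of $Y$ killed outside
$\Db$. This kernel is bounded, because $Z^0_1$ has a bounded density. So $e^{-A}$
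is compact.

We show that the kernel is a.e.\ positive. Let $x\in D$, and let $B\subset D$ have
positive measure, with a density point $y_0\in D$. Start the process from a point
of $y_0+rD$. At time $r^\alpha$ its position is distributed as $y_0+r(a+Z^0_1)$,
where $|a|\le1+|w|$ if $r\le1$. Since $Z_1^0$ has a bounded density, this position
is in $B$ with probability tending to $1$ as $r\to0$, uniformly in the starting
point. The probability of leaving $D$ by time $r^\alpha$ tends to $0$. Fix $r$
such that $B$ is reached in this way with probability at least $1/2$. By
(\ref{support}), with positive probability $Y$ follows the segment $[x,y_0]$
closely enough to stay in $D$ and to be in $y_0+rD$ at time $1-r^\alpha$. The
Markov property shows that the killed law of $Y_1$ charges $B$.

We now use Jentzsch's theorem \cite[Theorem V.6.6]{Sc}. For a compact integral
operator on $L^2$ with an a.e.\ positive kernel, the spectral radius is a positive
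eigenvalue. Its eigenspace is spanned by an a.e.\ positive function $f$, and all
other eigenvalues have a smaller modulus. Call this eigenvalue $e^{-\mu}$. The
operators $e^{-sA}$ commute with $e^{-A}$, so $e^{-sA}f=e^{-\mu s}f$ and
$Af=\mu f$. As $A\in{\cal E}$, the function $Rf$ is an eigenfunction of the
adjoint. We have $[f,f]>0$, which excludes a Jordan block, and we normalize by
$[f,f]=1$. Then $e^{\mu s}e^{-sA}\to\Pi$, so that $A$ is primitive and
$Rf=\psi_w$.

By the Markov property and the absolute continuity of $Z_s^0$, the right-hand side
of (\ref{version}) does not depend on $s>0$, and it defines a version of $\psi_w$.
It is positive at $x=0$ by what precedes.
\end{proof}

\subsubsection{End of the proof}

Let $M$ bound $|v_t|$, and let ${\cal U}$ be the neighbourhood of the compact set
$\{A^0(w):|w|\le M\}$ given by Lemma \ref{open}. By (\ref{symbols}),
$A^\e(w)\in{\cal U}$ for all $|w|\le M$ when $\e$ is small. By dilation and
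duality,
\begin{equation}\label{lambda}
\lambda_\e(v)\;=\;\e^{-\alpha}\,\mu\big(A^\e(\e^{\alpha-1}v)\big).
\end{equation}
Set $A_s=A^\e(\e^{\alpha-1}v_{hs})$ and $B_su=\dv(r_su)$, so that
$A^\e(\beta_s)=A_s+hB_s$. We have $\|A_s'\|\le Ch$ and $\|B_s\|\le C$. With the
notation of Lemma \ref{adia},
\begin{equation}\label{term1}
\int_0^{T/h}\mu_s\,ds\;=\;\int_0^T\lambda_\e(v_t)\,dt.
\end{equation}

We next compute $[B_sf_s,f_s]$. Let $G$ be a matrix, $f\in C_c^\infty(D)$ and
$I=[\dv(f\,Gy),f]$. The product rule gives
$$I\;=\;({\rm tr}\,G)\,[f,f]+\int f(-y)\,Gy\cdot\nabla f(y)\,dy.$$
On the other hand, an integration by parts followed by the change $y\to-y$ gives
$$I\;=\;\int f(y)\,Gy\cdot(\nabla f)(-y)\,dy\;=\;-\int f(-y)\,Gy\cdot\nabla f(y)\,dy.$$
Adding, we find $I=\frac12({\rm tr}\,G)[f,f]$, and this extends to $f\in V$. By
(\ref{linear}) and (\ref{driftform}), it follows that for each fixed $s_0$
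\begin{equation}\label{term2}
h\int_{s_0}^{T/h}[B_sf_s,f_s]\,ds\;\longrightarrow\;\frac12\int_0^T\dv b(\phi_t)\,dt.
\end{equation}

It remains to handle the initial point. Set $w=v_0$ and $w'=v_T$ if $\alpha=1$,
and $w=w'=0$ otherwise. In both cases $Y^0_s=Z^0_s+sw$ is self-similar, so we can
fix $s_0>0$ such that $\P[\sup_{s\le s_0}|Y^0_s|=1]=0$. Let $u_s$ be the law at
time $s$ of $Y$ killed outside $\Db$. By (\ref{symbols}) and
\cite[Corollary VII.3.6]{JS}, $Y$ converges in law to $Y^0$ in the Skorohod space.
So $u_{s_0}$ converges weakly to the killed law of $Y^0_{s_0}$. By Lemma
\ref{killed} (i), $u_{s_0}$ is bounded in $H$, and the convergence also holds
weakly in $H$. Since $Rf_{s_0}\to\psi_w$ in $H$, (\ref{version}) gives
\begin{equation}\label{term3}
e^{\int_0^{s_0}\mu_s\,ds}\,[u_{s_0},f_{s_0}]\;\longrightarrow\;\psi_w(0).
\end{equation}

By the Markov property and Lemma \ref{killed} (ii), $u'+(A_s+hB_s)u=0$ on
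$J=[s_0,T/h]$. Apply Lemma \ref{adia} and integrate over $D$, noting that
$p_\e(\phi)=\int_Du_{T/h}$ and $\int_Df_{T/h}\to\int_D\psi_{w'}$. With
(\ref{term1}), (\ref{term2}) and (\ref{term3}) we obtain
$$p_\e(\phi)\,\exp\Big(\int_0^T\lambda_\e(v_t)\,dt\Big)\;\longrightarrow\;
\psi_w(0)\Big(\int_D\psi_{w'}\Big)\exp\Big(-\frac12\int_0^T\dv b(\phi_t)\,dt\Big).$$
This proves (b).\hfill$\Box$

\section{Proof of the Corollaries}

The Theorem applies to $p_\e^0$, which is the case $b=0$, $\phi=0$. If $Z$ is
symmetric then $RA^\e(w)R=A^\e(-w)$, so that $\lambda_\e$ and $\mu$ are even
functions.

\subsection{Proof of Corollary A}

For $\alpha<1$, the statement follows from part (a) of the Theorem and Lemma
\ref{N}. Let $\alpha\ge1$. Then $Z^0=Z$ and
$\lambda_\e(v)=\e^{-\alpha}\mu(\e^{\alpha-1}v)$. The operator $A=A^0(0)$ is
symmetric, and $A^0(w)=A+w\cdot\nabla$, where $w\cdot\nabla$ is antisymmetric on
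$V$. Write $e_0=\psi_0$ and $\mu_0=\mu(0)$. By uniqueness $e_0$ is even, so
$\|e_0\|_H=1$.

We first observe that $w\cdot\nabla e_0\ne0$ in $V'$ when $w\ne0$. Otherwise $e_0$
would be constant on almost every chord of $D$ parallel to $w$. Its restriction to
almost every line in this direction belongs to $H^{1/2}(\R)$, whereas the
indicator function of a bounded interval does not. This would force $e_0=0$.

Let $\alpha=1$. The limit follows at once from part (b) of the Theorem, and $\mu$
is smooth. With $f=f(A^0(w))$,
$$\mu(w)\|f\|_H^2\;=\;\langle Af,f\rangle\;\ge\;\mu_0\|f\|_H^2.$$
Equality forces $f=e_0$, and then $w\cdot\nabla e_0=0$. Hence $\mu(w)>\mu(0)$ for
$w\neq0$.

Let $\alpha>1$. By Lemma \ref{open} and evenness, we can expand in $t$
$$f(A^0(tw))=e_0+tg_1+t^2g_2+O(t^3)\ \mbox{ in }V,\qquad
\mu(tw)=\mu_0+t^2\kappa+O(t^4).$$
The eigenvalue equation gives
$$(A-\mu_0)g_1=-w\cdot\nabla e_0,\qquad(A-\mu_0)g_2+w\cdot\nabla g_1=\kappa e_0.$$
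Pairing the second equation with $e_0$ yields
$\kappa=-\langle w\cdot\nabla e_0,g_1\rangle$. The expansion of $g_1$ on the basis
$(e_k)$ converges in $V$. Its coefficients for $k\ge1$ are given by the first
equation, and $\langle w\cdot\nabla e_0,e_0\rangle=0$. Hence $\kappa=Q(w)$. So $Q$
is a finite quadratic form, and it is positive definite by the above observation.
Finally, uniformly for bounded $v$,
$$\lambda_\e(v)-\lambda_\e(0)\;=\;\e^{\alpha-2}Q(v)+O(\e^{3\alpha-4}).$$
The error is $o(\e^{\alpha-2})$, and it tends to $0$ when $\alpha>4/3$. Both
remaining assertions follow from part (b) of the Theorem.\hfill$\Box$

\subsection{Proof of Corollary B}

We have $\Psi(\xi)=\frac12\xi\cdot\Sigma\xi+o(|\xi|^2)$, so $Z$ is locally stable
of index $2$. For the limiting Brownian motion,
$e^{-y\cdot\Sigma^{-1}w}\psi_0(y)$ is a positive eigenfunction of
$-(L^0+w\cdot\nabla)$. It is therefore proportional to $\psi_w$, and
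$$\mu(w)\;=\;\mu(0)+\tfrac12\,w\cdot\Sigma^{-1}w.$$
By Lemma \ref{open} and (\ref{symbols}), the Hessian at $0$ of
$w\mapsto\mu(A^\e(w))$ tends to $\Sigma^{-1}$, and its third derivatives are
bounded near $0$ uniformly in $\e$. Taylor's formula in (\ref{lambda}) gives,
uniformly for bounded $v$,
$$\lambda_\e(v)-\lambda_\e(0)\;=\;a_\e\cdot v+\tfrac12\,v\cdot\Sigma^{-1}v+o(1).$$
We conclude with part (b) of the Theorem. If $Z$ is symmetric, then $\lambda_\e$
is even and $a_\e=0$.\hfill$\Box$

\end{document}
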